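\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}

\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bO}{\boldsymbol{O}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calD}{\mathcal{D}}

\title{On the Coding Theorems for Successive Refinement\\
in the Kaspi/Heegard-Berger Problem: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
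Consider an encoder that describes a memoryless source, in two successive stages, to two decoders, each with its own side information. Maor and Merhav found the exact rate-distortion region for causal side information, and showed that separation is optimal when the stages are carried over channels with random states known at the encoder. We give a short, self-contained proof of both theorems. The direct parts rest on one observation: an optimal code is not improved by handing a single codeword all of its decoding region. Summed over the codewords, this inequality yields both the source codes and the channel codes, with no random codebook and no covering, packing or Markov lemma. It also yields the Maor--Merhav inner bound for non-causal degraded side information. Finally, we rederive their outer bound for that case, with a different limit on the size of one auxiliary alphabet.
\end{abstract}

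\section{Introduction}

We consider successive refinement (SR) of information for two decoders. The encoder sends a first message, from which each decoder estimates the source with the aid of its own side information (SI). It then sends a second message, and both decoders estimate the source again. The problem is to find the rates at which four given distortion levels can be met.

SR without SI was studied in \cite{Koshelev,EC,Rimoldi}. It was combined with the Wyner--Ziv problem \cite{WZ} in \cite{SM,TD07,TD08}. Causal SI was introduced by Weissman and El Gamal \cite{WEG}, and was brought into SR in \cite{MM08}. The problem of serving differently informed decoders by one message is due to Heegard and Berger \cite{HB} and to Kaspi \cite{Kaspi}.

In \cite{MM}, Maor and Merhav joined these settings. Their main result is an exact characterization for causal SI, both for pure source coding and for transmission over state-dependent channels. For non-causal degraded SI, they gave inner and outer bounds. Their direct proofs use nested random codebooks, joint typicality and the Markov lemma, and they quote the channel coding theorems of Shannon \cite{Shannon} and of Gel'fand and Pinsker \cite{GP}. Zhou and Hero \cite{ZH} later added a strong converse for causal SI, relying on the proof of Maor and Merhav for the region itself.

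Several general methods now shorten direct proofs of this kind \cite{Verdu,YAG,SCP}. The shortest that we know is the Poisson matching lemma of Li and Anantharam \cite{LA}, extended to networks by Liu and Li \cite{LL}. It replaces the codebook by a shared Poisson or exponential process. One then finds the law of the point that the encoder selects, bounds the probability that a decoder selects another point, and finally fixes the process.

In this work, no code is constructed and no ensemble is analyzed. We take the \emph{best} code, write down the fact that one particular modification does not improve it, and sum over the modifications. This is Lemma~\ref{lem:main}, whose proof uses only finite sums. Together with the weak law of large numbers, it gives every direct part of \cite{MM}, and also the two channel coding theorems quoted there. The stages are designed from the last to the first. The success of a later stage is then simply an event that the earlier stage must preserve, so that no conditional version of the lemma is needed.

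The contribution is this proof. The inequality in Lemma~\ref{lem:main} also follows from \cite{LA}, whose bounds are sharper at finite block length. We borrow from \cite{LA} the device of making the message a part of the codeword, and from \cite{LL} the formulation through an ideal distribution and a target event. Extremal arguments in coding go back to Feinstein's maximal codes \cite{Feinstein}; see \cite{BF,SYM} for greedy channel and source codes. Our modification is an expansion move, in the sense used by Boykov, Veksler and Zabih \cite{BVZ} for labeling problems. We have not seen it used to prove coding theorems. The converse parts keep the auxiliary variables of \cite{MM} and shorten the calculations.

The paper is arranged as follows. Section~\ref{sec:not} contains the notation and the tools, Section~\ref{sec:sys} defines the problem, and Section~\ref{sec:main} states the results. The main theorems are proved in Section~\ref{sec:causal}. Section~\ref{sec:nc}, on which they do not depend, treats non-causal SI.

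\section{Notation Conventions and Preliminaries}
\label{sec:not}

All random variables (RVs) take finitely many values, and logarithms are to base 2. Capital, lower case and calligraphic letters denote RVs, their values and their alphabets. Blocks are set in boldface. We write $X^i=(X_1,\dots,X_i)$, $X_i^j=(X_i,\dots,X_j)$, and $X^{\setminus i}$ for the block without its $i$th letter. A Markov chain is written $X\div Y\div Z$, and $[t]^+=\max\{t,0\}$. The information density is
\[
\imath(u;v)=\log\frac{P(u|v)}{P(u)},
\]
taken to be $-\infty$ when $P(u,v)=0$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one as the block length grows.

Let $(F,L,O)$ be RVs, where the channel $P(o|f,l)$ is specified for every pair $(f,l)$. Let $O_1,\dots,O_r$ be functions of $O$, and let $\calG$ be a set of triples $(f,l,o)$. We think of $F$ as what a sender knows, of $L$ as a label that it would ideally draw at random, and of $O_j$ as what receiver $j$ sees. A \emph{scheme} is a list of deterministic maps $(h,g_1,\dots,g_r)$. To run it, draw $F$, choose the label $h(F)$, and draw $O$ from $P(\cdot|F,h(F))$. The scheme \emph{succeeds} if $(F,h(F),O)\in\calG$ and $g_j(O_j)=h(F)$ for every $j$.

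\begin{Lemma}
\label{lem:main}
For all real $\alpha$ and $\beta$, some scheme succeeds with probability at least
\[
\Pr\Big\{(F,L,O)\in\calG,\ \ \imath(L;F)\le\alpha,\ \ \min_j\imath(L;O_j)\ge\beta\Big\}-r\,2^{\alpha-\beta}.
\]
\end{Lemma}

\begin{proof}
Shrink $\calG$ so that all its triples satisfy the two inequalities, and let $t(f,l)$ be the probability of $\calG$ given $(f,l)$. Take a scheme with the largest probability of success. Let $s(f)$ be its probability of success given $F=f$, and let $Q$ be the law of $O$ when it is run.

Fix a label $l$, and put $\calD_{j,l}=\{o_j:\imath(l;o_j)\ge\beta\}$. Modify the scheme by setting $g_j=l$ on $\calD_{j,l}$ for each $j$, and $h(f)=l$ whenever $t(f,l)>s(f)$. Such an $f$ now succeeds with probability at least $t(f,l)$, because on $\calG$ all the receivers output $l$. Any other $f$ keeps its label and its law of $O$, and can be harmed only when some $O_j$ falls in $\calD_{j,l}$. The scheme was optimal, so the gain is at most the harm:
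\begin{equation}
\label{eq:exchange}
\sum_f P(f)\,[t(f,l)-s(f)]^+\le\sum_j Q\{O_j\in\calD_{j,l}\}.
\end{equation}
If $t(f,l)>0$, then $P(f,l)\le2^\alpha P(f)P(l)$. If $o_j\in\calD_{j,l}$, then $P(l)\le2^{-\beta}P(l|o_j)$. Hence
\begin{align*}
P(\calG)-Es(F)&\le\sum_{f,l}P(f,l)\,[t(f,l)-s(f)]^+\\
&\le2^\alpha\sum_l P(l)\sum_j Q\{O_j\in\calD_{j,l}\}
=2^\alpha\sum_j\sum_{o_j}Q(o_j)\sum_{l:\,o_j\in\calD_{j,l}}P(l)\le r\,2^{\alpha-\beta}.\qedhere
\end{align*}
\end{proof}

We use the lemma only in the following way. Suppose that $\calG$ holds w.h.p., and that $\imath(L;F)/N$ and each $\imath(L;O_j)/N$ converge in probability to constants, the first strictly smaller than the others. Fixing $\alpha/N<\beta/N$ inside the gap, we find that some scheme succeeds w.h.p. For source coding, this takes the following form.

\begin{Lemma}
\label{lem:source}
Let $F,O_1,\dots,O_r$ be functions of an RV $O$, let $W\div F\div O$, and let $\kappa_j>I(F;W|O_j)$. Let $(\bO,\bW)$ consist of $N$ independent copies of $(O,W)$, and suppose that $(\bO,\bW)\in\calG_N$ w.h.p. Then there are a word $\bw(\bF)$ and a bit string $J(\bF)$ such that, w.h.p., $(\bO,\bw(\bF))\in\calG_N$ and each receiver $j$ recovers $\bw(\bF)$ from $\bO_j$ and the first $\lceil N\kappa_j\rceil$ bits of $J(\bF)$.
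\end{Lemma}

\begin{proof}
Let $J$ be a string of $\max_j\lceil N\kappa_j\rceil$ fair bits, independent of $(\bO,\bW)$, and let $J^{(j)}$ be its first $\lceil N\kappa_j\rceil$ bits. Apply Lemma~\ref{lem:main} to the label $L=(\bW,J)$, where the sender knows $\bF$ and receiver $j$ sees $(\bO_j,J^{(j)})$. The channel draws $\bO$ from $P(\cdot|\bF)$ and copies $J$ from the label, so every scheme leaves the law of $\bO$ intact. By the weak law of large numbers,
\[
\tfrac1N\,\imath(L;\bF)\to I(W;F),\qquad
\tfrac1N\,\imath(L;\bO_j,J^{(j)})\to I(W;O_j)+\kappa_j .
\]
The second limit is the larger, since $I(W;F)-I(W;O_j)=I(F;W|O_j)$.
\end{proof}

Alphabets are bounded by the finite form of the usual support lemma \cite{CK}.

\begin{Lemma}
\label{lem:support}
Let $p(w)$ be a probability vector. To each $w$ attach a distribution $\pi_w$ on a fixed set of $k$ points, and $q\ge1$ real costs. Then $p$ can be replaced by a probability vector with at most $k+q-1$ nonzero entries, without changing $\sum_wp(w)\pi_w$ or increasing any average cost.
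\end{Lemma}

\begin{proof}
The nonnegative vectors that preserve the mixture and the first $q-1$ average costs sum to one. They form a nonempty polytope cut out by $k+q-1$ equations. The last cost is minimized at a vertex, and a vertex has at most $k+q-1$ nonzero entries.
\end{proof}

\section{System Description and Problem Definition}
\label{sec:sys}

The triples $\Xi_i=(X_i,Y_i,Z_i)$, $i=1,\dots,N$, are independent with law $P_{XYZ}$. The encoder maps $\bX$ to messages $J_1$ and $J_2$, which take $M_1$ and $M_2$ values. Decoders Y and Z reproduce $\bX$ at the first stage from $J_1$ and their SI, and at the second stage from $(J_1,J_2)$ and their SI. With \emph{causal} SI, the $i$th reproduced letter may depend on the SI only through $Y^i$ or $Z^i$, respectively. With \emph{non-causal} SI, it may depend on all of $\bY$ or $\bZ$. The four reproductions have finite alphabets. They are judged by bounded nonnegative distortion measures $d_{y,k},d_{z,k}$, $k=1,2$, averaged over the block. The target levels are $\bD=\{\Delta_{y,k},\Delta_{z,k}\}_{k=1}^2$.

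\begin{Definition}
A pair $(R_1,R_2)$ is $\bD$-achievable with causal SI if, for every $\epsilon>0$, some code has expected distortions at most $\bD+\epsilon$, with $\log M_1\le N(R_1+\epsilon)$ and $\log M_2\le N(R_2-R_1+\epsilon)$. With non-causal SI, the last condition is replaced by $\log(M_1M_2)\le N(R_2+\epsilon)$.
\end{Definition}

In the joint source-channel problem, the SI is causal. The first stage consists of $n=\lfloor\rho_1N\rfloor$ uses of a memoryless channel $P_{B|AS}$ with i.i.d.\ states. The second consists of $m=\lfloor\rho_2N\rfloor$ uses of another such channel, $P_{\bar B|\bar A\bar S}$. The source, the two state sequences and the noises of the two channels are independent. The input of each channel is formed from $\bX$ and the states of that channel, which are known either causally or non-causally. The decoders receive the outputs $\bB$ and $\bar\bB$ in place of $J_1$ and $J_2$. The capacity of the first channel is
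\begin{equation}
\label{eq:cap}
C_1=\sup\,[I(U;B)-I(U;S)].
\end{equation}
Here the supremum is over $P_{UA|S}$ with $U\div(A,S)\div B$, and for causal state knowledge $U$ must be independent of $S$ \cite{Shannon,GP}. The capacity $C_2$ is defined likewise. We use (\ref{eq:cap}) only as a definition.

\begin{Definition}
The quadruplet $\bD$ is achievable over the channels if, for every $\epsilon>0$, some joint source-channel code has expected distortions at most $\bD+\epsilon$.
\end{Definition}

\section{Main Result}
\label{sec:main}

\subsection{Causal Side Information}

\subsubsection{Pure Source Coding}

Call $(W_1,W_2)$ \emph{admissible} if $(W_1,W_2)\div X\div(Y,Z)$ and there are functions $G_{y,k},G_{z,k}$ with
\begin{equation}
\label{eq:dist}
\begin{aligned}
Ed_{y,1}(X,G_{y,1}(Y,W_1))&\le\Delta_{y,1},&\quad Ed_{y,2}(X,G_{y,2}(Y,W_1,W_2))&\le\Delta_{y,2},\\
Ed_{z,1}(X,G_{z,1}(Z,W_1))&\le\Delta_{z,1},&\quad Ed_{z,2}(X,G_{z,2}(Z,W_1,W_2))&\le\Delta_{z,2}.
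\end{aligned}
\end{equation}

\begin{Theorem}[{\cite[Theorem 1]{MM}}]
\label{th:source}
For any $P_{XYZ}$, the pair $(R_1,R_2)$ is $\bD$-achievable with causal SI if and only if some admissible $(W_1,W_2)$ satisfies
\[
I(X;W_1)\le R_1,\qquad I(X;W_2|W_1)\le R_2-R_1 .
\]
One may take $|\calW_1|\le|\calX|+5$ and $|\calW_2|\le|\calX|+2$.
\end{Theorem}

The bound on $|\calW_2|$ implies the bound $|\calX||\calW_1|+2$ stated in \cite{MM}.

\subsubsection{Joint Source-Channel Coding}

\begin{Theorem}[{\cite[Theorem 2]{MM}}]
\label{th:sep}
With causal or non-causal state knowledge, $\bD$ is achievable over the channels if and only if some admissible $(W_1,W_2)$, with alphabets as in Theorem~\ref{th:source}, satisfies
\[
I(X;W_1)\le\rho_1C_1,\qquad I(X;W_2|W_1)\le\rho_2C_2 .
\]
Separate source and channel codes suffice.
\end{Theorem}

\subsection{Non-Causal Degraded Side Information}

Now let $X\div Z\div Y$. Call $(W_1,V,W_2,W_3,W_4)$ \emph{admissible} if
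\begin{equation}
\label{eq:markov}
(W_1,V,W_2,W_3,W_4)\div X\div Z\div Y
\end{equation}
and the four distortion levels are met by functions
\begin{gather*}
G_{y,1}(Y,W_1),\qquad G_{z,1}(Z,W_1,V,W_2),\\
G_{y,2}(Y,W_1,V,W_3),\qquad G_{z,2}(Z,W_1,V,W_2,W_3,W_4).
\end{gather*}

\subsubsection{Outer Bound}

\begin{Theorem}[{cf.\ \cite[Theorem 3]{MM}}]
\label{th:outer}
If $(R_1,R_2)$ is $\bD$-achievable, then some admissible quintuplet satisfies
\begin{align}
R_1&\ge I(X;W_1|Y)+I(X;V,W_2|W_1,Z),\label{eq:R1}\\
R_2&\ge I(X;W_1,V,W_3|Y)+I(X;W_2,W_4|W_1,V,W_3,Z).\label{eq:R2out}
\end{align}
One may take $V$ constant, $|\calW_1|\le|\calX|+5$, $|\calW_3|\le|\calX||\calW_2|+2$, $|\calW_4|\le|\calX|+1$, and $|\calW_2|\le|\tilde\calX|^{|\calZ|}$, where $\tilde\calX$ is the first-stage reproduction alphabet of decoder Z.
\end{Theorem}

The rate inequalities are those of \cite{MM}, and the alphabet bounds imply the ones given there, with one exception: we do not prove $|\calW_2|\le|\calX||\calW_1||\mathcal{V}|+3$. That step is only outlined in \cite{MM}. Reweighting $W_2$ changes the law of $(X,W_3)$, in which (\ref{eq:R2out}) is not linear, and we do not see how to complete it. This has no bearing on Theorems~\ref{th:source}, \ref{th:sep} and \ref{th:inner}.

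\subsubsection{Inner Bound}

\begin{Theorem}
\label{th:inner}
The pair $(R_1,R_2)$ is $\bD$-achievable if some admissible quintuplet satisfies (\ref{eq:R1}) and
\begin{equation}
\label{eq:R2in}
\begin{split}
R_2\ge{}&I(X;W_1,V,W_3|Y)+I(X;W_2|W_1,V,Z)\\
&+I(X;W_4|W_1,V,W_2,W_3,Z)+I(W_2;W_3|X,W_1,V).
\end{split}
\end{equation}
\end{Theorem}

This contains \cite[Theorem 5]{MM}, which assumes $W_2\div(X,W_1,V)\div W_3$ and therefore lacks the last term.

\subsubsection{Special Cases}

\begin{Corollary}[{cf.\ \cite[Theorems 6 and 7]{MM}}]
\label{cor:special}
The two bounds coincide in each of the following cases:
\begin{enumerate}
\item[(a)] $d_{z,1}=d_{y,1}$ and $\Delta_{z,1}\ge\Delta_{y,1}$;
\item[(b)] $d_{y,2}=d_{y,1}$ and $\Delta_{y,2}\ge\Delta_{y,1}$;
\item[(c)] $d_{z,1}$ is the Hamming distortion and $\Delta_{z,1}=0$;
\item[(d)] $d_{y,2}$ is the Hamming distortion and $\Delta_{y,2}=0$.
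\end{enumerate}
\end{Corollary}

\section{Proofs for the Causal Case}
\label{sec:causal}

\subsection{Proof of the Converse Parts of Theorems \ref{th:source} and \ref{th:sep}}

Take a code with distortions at most $\bD+\epsilon$. In the noiseless case, write $\bB=J_1$ and $\bar\bB=J_2$. Let $T$ be uniform on $\{1,\dots,N\}$ and independent of everything else, and put
\[
(X,Y,Z)=\Xi_T,\qquad W_1=(T,\bB,\Xi^{T-1}),\qquad W_2=\bar\bB .
\]
The encoder does not see the SI, so $(W_1,W_2)\div X\div(Y,Z)$. By causality, the four letters reproduced at time $T$ are functions of the form required in (\ref{eq:dist}). Thus $(W_1,W_2)$ is admissible for $\bD+\epsilon$. Since the $\Xi_i$ are i.i.d., the chain rule gives
\begin{equation}
\label{eq:chain}
\begin{aligned}
I(\Xi^N;\bB)&=\sum_iI(\Xi_i;\bB,\Xi^{i-1})\ge NI(X;W_1),\\
I(\Xi^N;\bar\bB|\bB)&=\sum_iI(\Xi_i;\bar\bB|\bB,\Xi^{i-1})\ge NI(X;W_2|W_1).
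\end{aligned}
\end{equation}
In the noiseless case, the left-hand sides are at most $\log M_1$ and $\log M_2$.

Over the channels, they are at most $nC_1$ and $mC_2$. This is the argument of \cite{GP}, in the telescoping form of \cite{Kramer}. Put $K=\Xi^N$ and $U_i=(K,B^{i-1},S_{i+1}^n)$. As $S_i$ is independent of $(K,S_{i+1}^n)$,
\begin{align*}
I(K;\bB)&=\sum_i\big[I(K,S_{i+1}^n;B^i)-I(K,S_i^n;B^{i-1})\big]\\
&=\sum_i\big[I(K,S_{i+1}^n;B_i|B^{i-1})-I(U_i;S_i)\big]
\le\sum_i\big[I(U_i;B_i)-I(U_i;S_i)\big]\le nC_1 .
\end{align*}
The last step holds because $U_i\div(A_i,S_i)\div B_i$, and because $U_i$ is independent of $S_i$ when the states are known causally. For the second channel, the same calculation with $K=(\Xi^N,\bB)$ gives $I(\Xi^N;\bar\bB|\bB)\le I(K;\bar\bB)\le mC_2$.

It remains to bound the alphabets. Apply Lemma~\ref{lem:support} to the law of $W_1$, keeping $P_{XW_2|W_1}$ and $P_{YZ|X}$ fixed and preserving $P_X$. The six costs are $-H(X|W_1=w_1)$, $I(X;W_2|W_1=w_1)$ and the four conditional distortions. This leaves $|\calX|+5$ values. Next, for each $w_1$, apply it to $P_{W_2|W_1=w_1}$, preserving $P_{X|W_1=w_1}$. The three costs are $-H(X|W_1=w_1,W_2=w_2)$ and the two second-stage distortions. This leaves $|\calX|+2$ values, which we rename separately for each $w_1$. The test channels now range over a compact set and the functions $G$ over a finite set, so we may let $\epsilon\to0$. \qed

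\subsection{Proof of the Direct Part of Theorem \ref{th:source}}
\label{sec:direct}

Let $(W_1,W_2)$ be admissible, and take $N$ independent copies of $(X,Y,Z,W_1,W_2)$. Let $\calG$ be the event that the four functions in (\ref{eq:dist}), applied letter by letter, give empirical distortions at most $\bD+\epsilon$. It holds w.h.p.

\emph{Second stage.} Apply Lemma~\ref{lem:source} to $\calG$, with
\[
O=(X,Y,Z,W_1),\qquad F=(X,W_1),\qquad W=W_2,\qquad O_1=W_1 .
\]
We obtain a word $\bw_2(\bX,\bW_1)$ and a message $J_2(\bX,\bW_1)$, of any rate above $I(X;W_2|W_1)$. Let $\calG'$ be the event that this word satisfies $\calG$ and is recovered from $(\bW_1,J_2)$. Then $\calG'$ is a condition on $(\bX,\bY,\bZ,\bW_1)$ alone, and it holds w.h.p.

\emph{First stage.} Apply Lemma~\ref{lem:source} to $\calG'$, with $O=(X,Y,Z)$, $F=X$, $W=W_1$ and $O_1$ constant. We obtain a word $\bw_1(\bX)$ and a message $J_1(\bX)$, of any rate above $I(X;W_1)$. W.h.p., this word satisfies $\calG'$ and is recovered from $J_1$.

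The encoder sends $J_1(\bX)$, and then $J_2(\bX,\bw_1(\bX))$. The decoders recover the words from the messages alone and apply the functions $G$ letter by letter, which is causal. The distortions are at most $\bD+\epsilon$ w.h.p. Being bounded, they are at most $\bD+2\epsilon$ in expectation for large $N$. \qed

\subsection{Proof of the Direct Part of Theorem \ref{th:sep}}

The channel codes also come from Lemma~\ref{lem:main}. Let $0\le R<C_1$, and choose $(U,A)$ with $I(U;B)-I(U;S)>R$. We may assume that $A=a(U,S)$. Indeed, appending to $U$ an independent random map that generates $A$ from $(U,S)$ preserves $I(U;S)$ and does not reduce $I(U;B)$. Take $n$ independent copies of $(U,S,B)$, and an independent message $J$ of $\lceil nR\rceil+1$ fair bits. Put $L=(J,U^n)$ and $O=O_1=B^n$. Put $F=(J,S^n)$ for non-causal state knowledge, and $F=J$ for causal state knowledge. The channel of the lemma is the physical one, fed with the inputs $a(U_i,S_i)$. Let $\calG$ say that the message in $L$ is the message in $F$. In both cases,
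\[
\tfrac1n\,\imath(L;F)\to R+I(U;S),\qquad\tfrac1n\,\imath(L;B^n)\to I(U;B),
\]
so some scheme delivers $J$ w.h.p. Discarding the worse half of the messages leaves a code for $\lceil nR\rceil$ bits whose maximal error probability vanishes. The same holds for the second channel.

Now suppose that $I_1=I(X;W_1)\le\rho_1C_1$ and $I_2=I(X;W_2|W_1)\le\rho_2C_2$. A stage with $I_k=0$ needs no bits. For if $I_2=0$, then $\bW_2$ is independent of $(\bX,\bY,\bZ)$ given $\bW_1$, so in Section~\ref{sec:direct} it can be replaced by the function of $\bW_1$ that makes $\calG$ most likely. Likewise, if $I_1=0$, then $\bW_1$ can be replaced by a fixed word.

Apply the source code to the first $\lfloor(1-\epsilon)N\rfloor$ letters only, with rate $(1+\epsilon)I_k$ at stage $k$. If $I_k>0$, the $k$th message has at most $(1-\epsilon^2)N\rho_kC_k+1$ bits, so the channel code delivers it w.h.p. The remaining letters add $O(\epsilon)$ to each distortion. \qed

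\section{Proofs for the Non-Causal Case}
\label{sec:nc}

\subsection{Outer Bound}

Let $J$ be any function of $\bX$. With $T$ and $(X,Y,Z)=\Xi_T$ as before, put $K=(T,J,Y^{\setminus T},Z^{T-1})$ and $K'=Z_{T+1}^N$. Then $(K,K')\div X\div Z\div Y$, and
\begin{align*}
H(J)&\ge I(\bZ;J|\bY)+I(\bX;J|\bY,\bZ)\\
&\ge\sum_i\big[I(Z_i;J|\bY,Z^{i-1})+I(X_i;J|\bY,\bZ)\big]\\
&=N\big[I(Z;K|Y)+I(X;K,K'|Y,Z)\big]\\
&=N\big[I(X,Z;K|Y)+I(X;K'|K,Y,Z)\big]=N\big[I(X;K|Y)+I(X;K'|K,Z)\big].
\end{align*}
The second and third lines use the independence of the $\Xi_i$, and the last equality uses the Markov chain. Put $W_1=(T,J_1,Y^{\setminus T},Z^{T-1})$, $W_2=K'$ and $W_3=J_2$, with $V$ and $W_4$ constant. The letters reproduced at time $T$ have the required form. Up to $\epsilon$, the choice $J=J_1$ gives (\ref{eq:R1}), and $J=(J_1,J_2)$ gives (\ref{eq:R2out}).

To bound the alphabets, move $W_2$ into $W_4$, and let the new $W_2$ be the map $z\mapsto G_{z,1}(z,W_1,W_2)$. It takes at most $|\tilde\calX|^{|\calZ|}$ values, and no rate or distortion increases. Then apply Lemma~\ref{lem:support} three times:
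\begin{enumerate}
\item to $W_1$, preserving the law of $X$, with the two rates and four distortions as costs;
\item to $W_3$ given $W_1$, preserving the conditional law of $(X,W_2)$, with the second rate and the two second-stage distortions as costs;
\item to $W_4$ given $(W_1,W_2,W_3)$, preserving the conditional law of $X$, with the second rate and the last distortion as costs.
\end{enumerate}
Each cost is linear in the weights being changed, since $I(X;W_1|Y)=H(X|Y)-H(X|Y,W_1)$, and similarly for the other terms. Compactness again allows $\epsilon\to0$. \qed

\subsection{Inner Bound}

Regard $W_1,V,W_2,W_3,W_4$ as five layers, in this order. For a layer $W$, let $F$ consist of $X$ and all the earlier layers, and let $O=(F,Y,Z)$. By (\ref{eq:markov}), $W\div F\div O$. The table shows what each decoder uses to recover the layer, and the rate spent on the layer, up to $\epsilon$.

\begin{center}
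\footnotesize
\begin{tabular}{c|c|c|c|c}
Layer & Y uses & Z uses & First stage & Both stages together\\\hline
$W_1$ & $Y$ & $Z$ & $I(X;W_1|Y)$ & $I(X;W_1|Y)$\\
$V$ & $Y,W_1$ & $Z,W_1$ & $I(X;V|W_1,Z)$ & $I(X;V|W_1,Y)$\\
$W_2$ & -- & $Z,W_1,V$ & $I(X;W_2|W_1,V,Z)$ & $I(X;W_2|W_1,V,Z)$\\
$W_3$ & $Y,W_1,V$ & $Z,W_1,V$ & $0$ & $I(X,W_2;W_3|W_1,V,Y)$\\
$W_4$ & -- & $Z,W_1,V,W_2,W_3$ & $0$ & $I(X;W_4|W_1,V,W_2,W_3,Z)$
\end{tabular}
\end{center}

As in Section~\ref{sec:direct}, start from the event that the distortions are at most $\bD+\epsilon$. Apply Lemma~\ref{lem:source} to the layers from last to first, each time to the success event of the previous application. The required rates are $I(F;W|O_j)=I(W;F)-I(W;O_j)$. By data processing, when both decoders recover a layer, Z needs no more bits than Y. So the rates in the table suffice. For $V$, the prefix needed by Z is sent at the first stage, and the rest of the string at the second.

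W.h.p., each decoder recovers its layers in order and the distortions are met. The last two columns add up to (\ref{eq:R1}) and (\ref{eq:R2in}), since
\[
I(X,W_2;W_3|W_1,V,Y)=I(X;W_3|W_1,V,Y)+I(W_2;W_3|X,W_1,V).\qquad\qed
\]

\subsection{Special Cases}

Take a quintuplet from Theorem~\ref{th:outer} with $V$ constant, and write $\emptyset$ for a constant. In Theorem~\ref{th:inner}, replace $(W_1,V,W_2,W_3,W_4)$ by
\[
\begin{array}{ll}
\text{(a) }(W_1,\emptyset,\emptyset,W_3,(W_2,W_4)),\qquad&\text{(b) }(W_1,\emptyset,W_2,\emptyset,(W_3,W_4)),\\[2pt]
\text{(c) }(W_1,W_3,X,\emptyset,\emptyset),&\text{(d) }(W_1,W_2,\emptyset,X,\emptyset).
\end{array}
\]
In each case the last term of (\ref{eq:R2in}) vanishes. The new quintuplet is admissible, and its rates are at most the original right-hand sides of (\ref{eq:R1}) and (\ref{eq:R2out}), for the following reasons. In (a), decoder Z can simulate $Y$, so its best estimate from $(Z,W_1)$ is as good as that of decoder Y. In (b), decoder Y repeats its first estimate, and $I(X;W_3|W_1,Z)\le I(X;W_3|W_1,Y)$. In (c), $X$ was already a function of $(Z,W_1,W_2)$. In (d), $X$ was already a function of $(Y,W_1,W_3)$, so both bounds on $R_2$ equal $H(X|Y)$. This proves Corollary~\ref{cor:special}. \qed

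\end{document}
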